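\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Online Multi-Agent Contracts via a Single Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\"utting, Feldman, Gal-Tzur and Kesselheim proved that online multi-agent contracting with submodular rewards admits a $174$-competitive policy. We give a short, elementary proof of their theorem, which also lowers the ratio to $20$. The policy builds a team greedily and stops at the first agent who is worth adding but would push the team's reward above a cap. A coin tossed in advance decides whether the principal hires the team or that one agent. Because arrivals after the stop are independent of those before it, the policy can be compared to the prophet directly. The proof needs no concentration inequality, no linear program or contention resolution scheme, and no intermediate budgeted problem. It relies on no external result, not even the classic prophet inequality.
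\end{abstract}

\section{Introduction}

A principal who recruits a team over time has to promise shares of a project's reward before she knows who else will be available. An early promise can go wrong in two ways. It uses up a share that a better candidate may need, and later hires may tempt its recipient to free-ride.

D\"utting, Feldman, Gal-Tzur and Kesselheim~\cite{DFGK26} formalized this problem. Their main theorem says that, for submodular rewards, the principal can still earn a constant fraction of the utility of a prophet who knows all arrivals. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The Model}

We work in the model of~\cite{DFGK26}. Agents show up one at a time, and independent coin flips determine which of them are active. The principal irrevocably promises each active agent $i$ a share $\alpha_i$ of the reward. Once all promises are made, the agents settle on a pure Nash equilibrium in which some set $W$ of them works, and the principal keeps $(1-\sum_i\alpha_i)f(W)$. The benchmark $\OPT$ is her expected utility when she is told the active set beforehand.

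\subsection{Our Results}

\noindent
\textbf{Main Result} (Theorem~\ref{thm:main})\textbf{.}
Every instance with a monotone submodular reward function admits an online policy with expected utility at least $\OPT/20$.
\medskip

This implies Theorem~1 of~\cite{DFGK26}, where the ratio is $174$. As there, the policy does not need to know the arrival order. It uses the prior only through the single number $\OPT$. It also handles agents of zero cost directly, whereas~\cite{DFGK26} treats them by a reduction that loses another factor of $2$.

The order in this model is adversarial but fixed. In Appendix~\ref{app:order}, which is not needed for the main result, we show that a variant is $36$-competitive even if the order is chosen with knowledge of all random outcomes. We do not revisit the impossibility results of~\cite{DFGK26}, and a gap remains between $20$ and their lower bound of $9/4$.

\subsection{Our Techniques}

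The proof in~\cite{DFGK26} first decomposes the benchmark into a single-agent problem, solved by the classic prophet inequality, and a budgeted problem. The budgeted problem is split again. Large agents are handled by an ex-ante linear program and an online contention resolution scheme. Small agents are handled by a greedy rule, which is analyzed on the event that their realized optimum is not far below its mean. To show that this event is likely, the authors prove that the optimum is an XOS function of the active set, and apply the Efron--Stein and Cantelli inequalities.

We keep two ingredients of that proof: the greedy rule, which compares marginals to prices under a cap on the reward, and the argument that free-riding destroys at most half of the reward. Two observations replace everything else.

First, for suitable prices that depend on a parameter $\lambda$, the prophet's utility is at most $\lambda+D$, where $D$ is the best value of reward minus price over sets of active agents. This additive bound holds in \emph{every} realization, however far the realized optimum is from its mean. Taking $\lambda=\OPT/2$ gives $\E[D]\ge\lambda$, with no good event to condition on.

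Second, we stop the greedy rule at the first agent who beats its price but does not fit under the cap $\lambda$. We call this agent the \emph{blocker}. Suppose a blocker appears with probability $\beta$. By independence, the agents after it account for at most a $\beta$ fraction of $\E[D]$, so the team and the blocker are together worth $\Omega((1-\beta)\lambda)$ in expectation. They are also worth $\Omega(\beta\lambda)$, because they exceed the cap whenever the blocker exists. Adding the two bounds eliminates $\beta$. Finally, the blocker can be recognized on arrival, so hiring it alone is already an online policy. This is why large agents need no separate treatment.

\subsection{Related Work}

\paragraph{Combinatorial Multi-Agent Contract Design.}
The offline model is due to~\cite{DEFK23}, following~\cite{BFNW12}. Prices proportional to $\sqrt{c_i}$ were introduced in~\cite{DEFK23}, and were recently refined in~\cite{FSS26} to obtain much better offline ratios. Our Lemma~\ref{lem:benchmark} is an additive version of the pricing argument of~\cite{DEFK23}, with the price modified for expensive agents. The free-riding estimate inside Lemma~\ref{lem:utility} is that of~\cite[Section~4.1.2]{DFGK26}, and is a relative of the Doubling Lemma of~\cite{DEFK25}; we include its proof. We know of no earlier proof of the online theorem other than the one in~\cite{DFGK26}.

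\paragraph{Knapsack and Budget-Feasible Mechanisms.}
Choosing between a greedy prefix and the first item that does not fit is the textbook approach to knapsack. Payments proportional to marginal contributions are standard in budget-feasible procurement~\cite{Sin10,BKS12,CFPT25}.

\paragraph{Prophet Inequalities and Stopping Times.}
Playing the probability of stopping against its complement is familiar from threshold proofs of the prophet inequality~\cite{SC84,KW12}, as is a threshold of half the expected optimum~\cite{KW12}. Cutting an independent sequence at a stopping time, and bounding the remainder by the whole, is the classical device behind the Hoffmann-J{\o}rgensen inequality~\cite{HJ74}.

\section{Model and Preliminaries}

\subsection{Online model and timeline}

An instance consists of costs $c_1,\dots,c_n\ge0$, probabilities $p_1,\dots,p_n$, and a reward function $f:2^{[n]}\to[0,1]$, all known to the principal. Write $f_i(S)=f(S\cup\{i\})-f(S\setminus\{i\})$. Throughout, $f(\emptyset)=0$, and $f$ is monotone and submodular: $f_i(S)\ge f_i(U)\ge0$ whenever $S\subseteq U$.

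The set $A$ of \emph{active} agents contains each $i$ independently with probability $p_i$. The arrival order is fixed, and for the analysis we number the agents in this order. When $i$ arrives, the principal learns whether $i\in A$, and if so commits to a contract $\alpha_i\in[0,1]$. Her policy may be randomized.

If the set $W\subseteq A$ works, agent $i$ receives $\alpha_if(W)$ in expectation, and bears the cost $c_i$ if $i\in W$. Hence $W$ is an \emph{equilibrium} exactly when
\begin{equation}\label{eq:NE}
\alpha_if_i(W)\ge c_i\quad\text{for } i\in W,
\qquad\qquad
\alpha_if_i(W)\le c_i\quad\text{for } i\in A\setminus W.
\end{equation}
An equilibrium always exists: maximize $f(W)-\sum_{i\in W}c_i/\alpha_i$ over sets of agents with positive contracts. The principal's utility is $(1-\sum_{i\in A}\alpha_i)f(W)$ for the equilibrium $W$ that she prefers, and $\ALG$ denotes its expectation. A policy is \emph{$\rho$-competitive} if $\ALG\ge\OPT/\rho$, where
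\[
\OPT=\E\Big[\max_{S\subseteq A}g(S)\Big],
\qquad
g(S)=\Big(1-\sum_{i\in S}\frac{c_i}{f_i(S)}\Big)f(S).
\]
Here $0/0=0$, and $g(S)=-\infty$ if some $i\in S$ has $c_i>0=f_i(S)$. We assume $\OPT>0$, since otherwise it suffices to offer zero contracts.

\subsection{Toolbox}

We use three standard properties of $f$. Each follows by adding elements one at a time and comparing marginals. For all $S,U\subseteq[n]$,
\begin{align}
f(S)&\le f(U)+\sum_{i\in S\setminus U}f_i(U),\label{eq:upper}\\
f(S)&\ge\sum_{i\in S}f_i(S),\label{eq:marginals}\\
f(S\cup U)&\le f(S)+f(U).\label{eq:subadd}
\end{align}

\section{\boldmath A Competitive Ratio of $20$ for Submodular $f$}

\begin{theorem}\label{thm:main}
For every monotone submodular $f$, all costs $c_i\ge0$ and every fixed arrival order, Algorithm~\ref{alg:main} is $20$-competitive. The algorithm need not know the order.
\end{theorem}

Set $\lambda=\OPT/2$, and give agent $i$ the price
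\[
q_i=\begin{cases}
2\sqrt{\lambda c_i}&\text{if } c_i\le\lambda,\\
\lambda+c_i&\text{if } c_i>\lambda.
\end{cases}
\]
In both cases $q_i\ge c_i$ and $q_i\ge2\sqrt{\lambda c_i}$. The reason for this choice is that
\begin{equation}\label{eq:price}
q_i\le\lambda t+\frac{c_i}{t}\qquad\text{for all } t\in(0,1].
\end{equation}
For $c_i\le\lambda$ this is the AM--GM inequality. For $c_i>\lambda$, the right side minus the left side equals $(1-t)(c_i/t-\lambda)\ge0$.

\begin{algorithm}[ht]
\caption{Hire the Team or Hire the Blocker}\label{alg:main}
choose \emph{team mode} with probability $4/5$, and \emph{solo mode} otherwise\;
$T\gets\emptyset$; every contract that is not set below is $0$\;
\ForEach{active agent $i$, in order of arrival}{
  $m_i\gets f(T\cup\{i\})-f(T)$\;
  \If{$m_i>q_i$}{
    \eIf{$f(T)+m_i\le\lambda$}{
      add $i$ to $T$; in team mode, offer $\alpha_i=m_i/(2\lambda)$\;
    }{
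      declare $i$ the \emph{blocker}; in solo mode, offer $\alpha_i=c_i/f(\{i\})$\;
      \textbf{stop}\;
    }
  }
}
\end{algorithm}

From now on $T$ denotes the final team and $b$ the blocker, if there is one. Neither depends on the mode. Let $V=m_b-c_b$ if there is a blocker, and $V=0$ otherwise. Since $f(\{b\})\ge m_b>q_b\ge c_b$, we have $V\ge0$, and the blocker's contract lies in $[0,1]$.

We first bound the principal's utility in terms of $f(T)$ and $V$, and then compare these two quantities to the prophet.

\subsection{Incentivizing the Team or the Blocker}

\begin{lemma}\label{lem:utility}
For every active set $A$, the principal's utility is at least $f(T)/4$ in team mode, and at least $V$ in solo mode.
\end{lemma}

\begin{proof}
Consider team mode. By telescoping, $\sum_{i\in T}m_i=f(T)\le\lambda$, so the contracts sum to at most $1/2$. Let $W$ be any equilibrium. Every $i\in T\setminus W$ has $m_i^2>q_i^2\ge4\lambda c_i$, so~\eqref{eq:NE} gives $f_i(W)\le c_i/\alpha_i=2\lambda c_i/m_i\le m_i/2$. By~\eqref{eq:upper},
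\[
f(T)\le f(W)+\sum_{i\in T\setminus W}\frac{m_i}{2}\le f(W)+\frac{f(T)}{2}.
\]
Thus $f(W)\ge f(T)/2$, and the principal keeps at least half of $f(W)$.

Consider solo mode. Without a blocker nothing is paid, and the utility is at least $0=V$. With a blocker, $\{b\}$ satisfies~\eqref{eq:NE} and yields utility $f(\{b\})-c_b\ge V$.
\end{proof}

\subsection{Upper Bounding the Prophet}

For $X\subseteq[n]$, let
\[
D(X)=\max_{S\subseteq X}\Big(f(S)-\sum_{i\in S}q_i\Big).
\]
The function $D$ is nonnegative and monotone. By~\eqref{eq:subadd}, it is subadditive: $D(X\cup X')\le D(X)+D(X')$ for disjoint $X,X'$.

\begin{lemma}\label{lem:benchmark}
For all $S\subseteq A$ we have $g(S)\le\lambda+D(A)$. Consequently, $\E[D(A)]\ge\OPT-\lambda=\lambda$.
\end{lemma}

\begin{proof}
We may assume $g(S)>0$. Then $f(S)>0$, and $f_i(S)>0$ for each $i\in S$ with $c_i>0$. Apply~\eqref{eq:price} to each such agent with $t=f_i(S)/f(S)\in(0,1]$. The other agents in $S$ have $q_i=0$. Summing and using~\eqref{eq:marginals},
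\[
\sum_{i\in S}q_i
\le\lambda\sum_{i\in S}\frac{f_i(S)}{f(S)}+f(S)\sum_{i\in S}\frac{c_i}{f_i(S)}
\le\lambda+f(S)-g(S).
\]
Hence $g(S)\le\lambda+f(S)-\sum_{i\in S}q_i\le\lambda+D(A)$.
\end{proof}

The next lemma is the only place where independence is used.

\begin{lemma}\label{lem:stopping}
$\E[f(T)+V]\ge\lambda/2$.
\end{lemma}

\begin{proof}
Let $\beta$ be the probability that there is a blocker. If there is one, let $\Delta=m_b-q_b>0$, and let $R=A\setminus[b]$ be the set of active agents arriving after it. Otherwise let $\Delta=0$ and $R=\emptyset$. We bound $(1-\beta)\lambda$ and $\beta\lambda$ separately.

\medskip\noindent
\textbf{Bounding $(1-\beta)\lambda$.}
Apart from the blocker, every agent $i\in A\setminus(R\cup T)$ failed the price test, so $f_i(T)\le m_i\le q_i$ by submodularity. The blocker has $f_b(T)-q_b=\Delta$. By~\eqref{eq:upper}, every $S\subseteq A\setminus R$ therefore satisfies
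\[
f(S)-\sum_{i\in S}q_i\le f(T)+\sum_{i\in S\setminus T}\big(f_i(T)-q_i\big)\le f(T)+\Delta.
\]
Since $D$ is subadditive,
\begin{equation}\label{eq:split}
D(A)\le f(T)+\Delta+D(R).
\end{equation}
The event that agent $j$ is the blocker is determined by $A\cap[j]$, and so is independent of $A\setminus[j]$. Since $D$ is monotone,
\[
\E[D(R)]=\sum_{j=1}^n\Pr[b=j]\cdot\E\big[D(A\setminus[j])\big]\le\beta\cdot\E[D(A)].
\]
Taking expectations in~\eqref{eq:split} and using Lemma~\ref{lem:benchmark},
\begin{equation}\label{eq:first}
(1-\beta)\lambda\le(1-\beta)\,\E[D(A)]\le\E[f(T)+\Delta].
\end{equation}

\medskip\noindent
\textbf{Bounding $\beta\lambda$.}
Whenever there is a blocker,
\begin{equation}\label{eq:blocker}
\lambda+\Delta\le f(T)+2V.
\end{equation}
Indeed, if $c_b>\lambda$, then $\lambda+\Delta=m_b-c_b=V$. If $c_b\le\lambda$, then $q_b\ge2c_b$, so $\Delta\le m_b-2c_b$; adding the blocker's defining inequality $\lambda<f(T)+m_b$ gives~\eqref{eq:blocker}. When there is no blocker, $f(T)+2V-\Delta=f(T)\ge0$. Hence
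\begin{equation}\label{eq:second}
\beta\lambda\le\E[f(T)+2V-\Delta].
\end{equation}
The sum of~\eqref{eq:first} and~\eqref{eq:second} is $\lambda\le2\,\E[f(T)+V]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mode is independent of $A$, so Lemmas~\ref{lem:utility} and~\ref{lem:stopping} give
\[
\ALG\ge\frac45\cdot\frac{\E[f(T)]}{4}+\frac15\cdot\E[V]
=\frac{\E[f(T)+V]}{5}\ge\frac{\lambda}{10}=\frac{\OPT}{20}.
\]
The only quantities computed in advance are $\lambda$ and the prices, which do not depend on the order.
\end{proof}

\appendix

\section{Arrival Orders That Depend on the Realization}\label{app:order}

This appendix goes beyond the fixed-order model. If the order may depend on $A$, the agents after the blocker need not be independent of the past. We therefore apply the stopping argument to a fixed numbering of the agents, and replace solo mode by the usual threshold rule for the prophet inequality~\cite{SC84,KW12}.

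\begin{proposition}
For monotone submodular $f$, there is a policy that is $36$-competitive even if the adversary picks the order after seeing $A$ and the policy's coin.
\end{proposition}

\begin{proof}
Let $x^+=\max\{x,0\}$, and put
\[
X_i=(f(\{i\})-c_i)^+\cdot\mathbf 1[i\in A],\qquad M=\max_iX_i,\qquad\theta=\E[M]/2.
\]
With probability $4/9$, run team mode. Otherwise, offer $c_i/f(\{i\})$ to the first agent with $X_i>\theta$, and zero to everyone else. In every order, the second branch earns at least
\[
\theta\cdot\mathbf 1[M>\theta]+\sum_i(X_i-\theta)^+\cdot\mathbf 1[X_j\le\theta\text{ for all } j\ne i].
\]
By independence, the expectation of this quantity is at least $\theta\Pr[M>\theta]+\E[(M-\theta)^+]\Pr[M\le\theta]\ge\theta$.

Fix a numbering of the agents, unrelated to the arrival order. Let $Y=\min\{D(A),\lambda\}$ and $\gamma=\Pr[D(A)>\lambda]$. If $D(A)\le\lambda$, then $D(A)=Y$. Otherwise, let $J$ be the least index with $D(A\cap[J])>\lambda$. Then $J\in A$, and $D(\{J\})\le M$ because $q_J\ge c_J$. Subadditivity gives $D(A)\le Y+M+D(A\setminus[J])$. The event $J=j$ is independent of $A\setminus[j]$, so as in~\eqref{eq:first} we get $(1-\gamma)\lambda\le\E[Y+M]$. Adding $\gamma\lambda\le\E[Y]$ gives
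\[
\lambda\le\E[2Y+M].
\]

Let $T$ be the team built under the order that the adversary uses against team mode. Lemma~\ref{lem:utility}, \eqref{eq:split} and~\eqref{eq:blocker} hold for each realization and each order. Without a blocker, \eqref{eq:split} gives $D(A)\le f(T)$. With a blocker, \eqref{eq:blocker} and $V\le M$ give $\lambda\le f(T)+2M$. Either way $Y\le f(T)+2M$, so $\lambda\le\E[2f(T)+5M]$. Therefore
\[
\ALG\ge\frac49\cdot\frac{\E[f(T)]}{4}+\frac59\cdot\frac{\E[M]}{2}
=\frac{\E[2f(T)+5M]}{18}\ge\frac{\lambda}{18}=\frac{\OPT}{36}.\qedhere
\]
\end{proof}

\end{document}
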